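\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Complete Supervisor Synthesis against Covert Sensor Attacks: Exact Complexity and the Limit of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supervisor of a cyber-physical system acts on sensor readings that an attacker may have rewritten. In this paper we ask when a discrete-event plant has a nonblocking supervisor against which no such attack is both covert and damaging. Su gave a sufficient test in 2016, and later a decision procedure for a special case. We first characterize the successful attacks on an arbitrary supervisor. We then give a sound and complete synthesis procedure, which allows any set of protected events, needs no normality, and handles both the strong and the weak notion of damage. Its complexity is optimal: the problem is 2EXPTIME-complete when the attacker sees every event that the supervisor sees, and EXPTIME-complete when the attacker sees all events. Finally we show that the assumption on the attacker's observations cannot be dropped. Hiding a single protected event from the attacker makes the problem undecidable, even if the supervisor observes every event and the closed-loop language is prescribed.
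\end{abstract}

\section{Introduction}

In a cyber-physical system, measurements reach the controller through a communication network. Whoever can rewrite the messages on that network can make a correct controller issue harmful commands. The controller can defend itself by comparing what it receives with what the plant could have produced. A careful attacker therefore seeks damage only by means that can never fail this comparison.

Su \cite{Su16} formalized such an attacker for discrete-event systems as an \emph{attack with bounded sensor reading alterations} (ABSRA). Some events may be \emph{protected}, which means that they cannot be altered. Under a normality requirement, he computed the supremal ABSRA against a given supervisor, and proposed to obtain a robust supervisor by deleting the strings which that attack exploits. This procedure can fail although a robust supervisor exists. Attack synthesis has since been developed in more general models \cite{MKKL20,LS21}, and so has control against a given attack model that need not be covert \cite{WTH19,MLM21}.

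Less is known about robustness against \emph{all covert} attacks. The closest result is \cite{Su23}. It distinguishes \emph{weak} attacks, under which damage is possible, from \emph{strong} attacks, under which damage always remains possible. It decides whether some supervisor admits no weak attack, provided that no event is protected or that every departure from the closed loop counts as damage. It points out that protected events defeat its method in general, and it leaves complexity aside. Nor does it decide the question of \cite{Su16}, which concerns strong attacks. For actuator attacks, \cite{LZS19} synthesizes supervisors of bounded size, and \cite{TLS23} proves decidability when the closed-loop language is prescribed, leaving combined sensor and actuator attacks as future work. Both let the attacker's observations differ from the supervisor's.

In this paper we settle the robust synthesis problem for sensor attacks, weak or strong, with arbitrary protected events and without normality. Let $\Sigma$ be the set of events, and let $\Sigma_o$ and $\Sigma_A$ be those seen by the supervisor and by the attacker.
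\begin{enumerate}
\item If $\Sigma_o\subseteq\Sigma_A$, the problem is 2EXPTIME-complete. This includes the case $\Sigma_A=\Sigma_o$ of \cite{Su16,Su23}, which is already hard. Supervisors with doubly exponentially many states suffice and are sometimes necessary.
\item If $\Sigma_A=\Sigma$, the problem is EXPTIME-complete.
\item If $\Sigma_A$ may miss even one event of $\Sigma_o$, the problem is undecidable.
\end{enumerate}
The doubly exponential procedure also extends to combined sensor and actuator attacks.

Our methods come from games with incomplete information. We regard a supervisor as a labelled tree read by an alternating automaton, following Kupferman and Vardi \cite{KV00}. That nested information tends to give decidability, and incomparable information undecidability, is a familiar principle \cite{PR79,BMMRV21}. In particular, Chatterjee and Doyen \cite{CD14} prove 2EXPTIME-completeness for three-player games in which the first player is less informed than the second. Checking a computation by a hidden challenge goes back to Reif \cite{Rei84}. These results do not directly apply here. Our attacker changes the length of the supervisor's input, acts on the plant only through the supervisor, and must stay inside a language that depends on the unknown supervisor.

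Section II gives the model and the problems. Section III characterizes ABSRAs, and Section IV presents the synthesis procedure. Section V proves the matching lower bounds, and Section VI proves undecidability. A small tank example accompanies Sections II--IV. Section VII concludes.

\section{A robust supervision problem}

We recall the Ramadge--Wonham setting \cite{RW87}, describe attacks, and state the problems.

\subsection{Preliminaries on supervisory control}

A plant is a deterministic finite automaton $G=(X,\Sigma,\xi,x_0,X_d\,\dot\cup\,X_b)$ with a partial transition function $\xi$, \emph{desirable} states $X_d$ and \emph{bad} states $X_b$. Let $\Sigma_c$ and $\Sigma_o$ be the controllable and the observable events, and let $P_o:\Sigma^*\to\Sigma_o^*$ erase the unobservable ones. Put $\Sigma_{uc}=\Sigma\setminus\Sigma_c$ and $\Gamma=\{\gamma\subseteq\Sigma\mid\Sigma_{uc}\subseteq\gamma\}$.

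A \emph{supervisor} is a map $V:\Sigma_o^*\to\Gamma$. It is \emph{finite-state} if a finite Moore machine computes it. The closed loop $L(V/G)$ contains $\epsilon$, and contains $s\sigma$ exactly when $s\in L(V/G)$, $s\sigma\in L(G)$ and $\sigma\in V(P_o(s))$. The strings of $P_o(L(V/G))$ are called \emph{plausible}.

We call $V$ \emph{admissible} if no string of $L(V/G)$ leads to $X_b$, and every string of $L(V/G)$ extends within $L(V/G)$ to one that leads to $X_d$. A regular requirement $E$ needs no separate treatment. One takes the product of $G$ with a complete deterministic recognizer of $E$, and keeps a state desirable only if the recognizer accepts there.

\subsection{A sensor attack model}

The attacker knows $G$ and $V$ and observes a set $\Sigma_A\subseteq\Sigma$. Let $\Delta_n$, $n\ge1$, be the set of strings over $\Sigma_o$ of length at most $n$. Each event $\sigma$ has a nonempty set $\Delta(\sigma)\subseteq\Delta_n$ of possible reports, given by a finite automaton. We require $\Delta(\sigma)=\{P_o(\sigma)\}$ unless $\sigma\in\Sigma_o\cap\Sigma_A$. An observable event is \emph{protected} if $\Delta(\sigma)=\{\sigma\}$.

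For $\mu=(\sigma_1,u_1)\cdots(\sigma_l,u_l)$ with $u_i\in\Delta(\sigma_i)$, let $\psi(\mu)=\sigma_1\cdots\sigma_l$ be the executed string and $\theta(\mu)=u_1\cdots u_l$ the \emph{delivered} string. The \emph{history} of $\mu$ is its subsequence of pairs with $\sigma_i\in\Sigma_A$. An \emph{attack} $A$ assigns to each history $\eta$ and each $\sigma\in\Sigma_A$ a nonempty set $A(\eta,\sigma)\subseteq\Delta(\sigma)$ of permitted reports. It is \emph{deterministic} if these sets are singletons, and \emph{finite-state} if a finite automaton reading $\eta$ computes them.

The \emph{runs} of $A$ against $V$ are defined inductively. The empty string is a run. If $\mu$ is a run with history $\eta$ and $u\in\Delta(\sigma)$, then $\mu(\sigma,u)$ is a run exactly when
\[
\psi(\mu)\sigma\in L(G),\qquad \sigma\in V(\theta(\mu)),\qquad \sigma\in\Sigma_A\Rightarrow u\in A(\eta,\sigma).
\]
A run is \emph{damaging} if its end state $\xi(x_0,\psi(\mu))$ is bad.

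As an example, consider a tank with initial state $0$ and transitions
\begin{gather*}
0\tr{\mathit{lo}}1,\quad 1\tr{\mathit{fill}}4,\quad 4\tr{\mathit{use}}0,\quad 1\tr{\mathit{flush}}3,\\
0\tr{\mathit{hi}}2,\quad 2\tr{\mathit{fill}}5,\quad 2\tr{\mathit{spill}}3,\quad 3\tr{\mathit{flow}}0.
\end{gather*}
Here $X_d=\{4\}$, $X_b=\{5\}$, $\Sigma_c=\{\mathit{fill},\mathit{flush}\}$ and $\Sigma_A=\Sigma_o=\Sigma$. We let $\Delta(\mathit{hi})=\{\mathit{hi},\mathit{lo}\}$ and $\Delta(\mathit{spill})=\{\mathit{spill},\mathit{flush}\}$, and protect all other events. The largest admissible closed loop comes from the supervisor $\hat V$ that enables both controllable events just after $\mathit{lo}$, and neither of them otherwise.

\subsection{An ABSRA model}

An attack is \emph{covert} if each of its runs delivers a plausible string. A covert attack is
\begin{enumerate}
\item a \emph{weak ABSRA} if some run is damaging;
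\item a \emph{strong ABSRA} if every run is a prefix of a damaging run.
\end{enumerate}
Every strong ABSRA is a weak one. For $\Sigma_A=\Sigma_o$ these are the covertness and damage conditions of \cite{Su16,Su23}, with received strings checked against the closed loop. In \cite{Su16} normality \cite{LW88} is required as well. It holds automatically when $\Sigma_c\subseteq\Sigma_o=\Sigma_A$, and we do not impose it.

In the example, always reporting $\mathit{hi}$ as $\mathit{lo}$ and $\mathit{spill}$ as $\mathit{flush}$ is a strong ABSRA against $\hat V$.

Fix one of the two types. A supervisor is \emph{ABSRA-robust}, or simply \emph{robust}, if it is admissible and admits no ABSRA of that type.

\begin{problem}\label{p1}
Given $G$, $\Sigma_c$, $\Sigma_o$, $\Sigma_A$ and $\Delta$, decide whether a robust supervisor exists, and construct one if so.
\end{problem}

\begin{problem}\label{p2}
Given the same data, find a smallest set of observable events whose protection makes a robust supervisor exist, or report that there is none.
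\end{problem}

These correspond to Problems 2 and 3 of \cite{Su16}.

\section{Synthesis of an ABSRA}

In this section and the next we assume $\Sigma_o\subseteq\Sigma_A$. We describe attacks by state estimates, as is usual for finite-state supervisors \cite{MKKL20,LS21}. We need a version that holds for every supervisor.

For $i\in\{o,A\}$, $\gamma\in\Gamma$ and $B\subseteq X$, let $R^i_\gamma(B)$ be the set of states reachable from $B$ by strings in $(\gamma\setminus\Sigma_i)^*$. For $\sigma\in\Sigma_i$, let $N^i_\gamma(B,\sigma)$ be the set of $\sigma$-successors of states in $R^i_\gamma(B)$ if $\sigma\in\gamma$, and the empty set otherwise. Fix a supervisor $V$ and put
\[
Y_V(\epsilon)=\{x_0\},\qquad Y_V(t\sigma)=N^o_{V(t)}(Y_V(t),\sigma).
\]
By induction, $R^o_{V(t)}(Y_V(t))$ is the set of states reached by the strings of $L(V/G)$ with projection $t$. Hence $t$ is plausible if and only if $Y_V(t)\ne\varnothing$.

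A \emph{position} is a pair $(t,B)$ with $t\in\Sigma_o^*$ and $\varnothing\ne B\subseteq X$. The \emph{initial position} is $(\epsilon,\{x_0\})$. Write $R(t,B)=R^A_{V(t)}(B)$ and $N(t,B,\sigma)=N^A_{V(t)}(B,\sigma)$. An event $\sigma\in\Sigma_A$ is \emph{possible} at $(t,B)$ if $N(t,B,\sigma)\neq\varnothing$. In that case each $u\in\Delta(\sigma)$ gives a \emph{step}
\[
(t,B)\tr{(\sigma,u)}(tu,N(t,B,\sigma)).
\]

A set $W$ of positions is \emph{covert} if, for every $(t,B)\in W$, the string $t$ is plausible and each possible event has a step into $W$. For $x\in R(t,B)$, a \emph{$W$-witness} for $(t,B,x)$ is a path
\[
(t,B)=(t_0,B_0)\tr{(\sigma_1,u_1)}\cdots\tr{(\sigma_l,u_l)}(t_l,B_l),\qquad l\ge0,
\]
inside $W$, together with states $x=x^0,\dots,x^l$ such that
\[
x^i\in N(t_{i-1},\{x^{i-1}\},\sigma_i)\quad(1\le i\le l),\qquad R(t_l,\{x^l\})\cap X_b\ne\varnothing .
\]
A covert set $W$ is \emph{strong} if there is a $W$-witness for every $(t,B,x)$ with $(t,B)\in W$ and $x\in R(t,B)$.

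\begin{lemma}\label{char}
The supervisor $V$ admits a weak ABSRA if and only if $(\epsilon,\{x_0\},x_0)$ has a $W$-witness for some covert set $W$. It admits a strong ABSRA if and only if the initial position lies in a strong set.
\end{lemma}
Proof: Events outside $\Sigma_A$ are unobservable, so they deliver nothing and leave the command unchanged. Induction on histories therefore gives the following for every attack $A$.
\begin{quote}
$(*)$ The histories of the runs of $A$ are exactly the labels of the paths from the initial position whose reports $A$ permits. If such a history leads to $(t,B)$, then all runs with this history deliver $t$, and their end states form the set $R(t,B)$.
\end{quote}
Let $A$ be covert, and let $W$ be the set of positions reached by the histories of its runs. Since every $A(\eta,\sigma)$ is nonempty, $(*)$ shows that $W$ is covert. If $(t,B)\in W$ and $x\in R(t,B)$, then some run ends in $x$ and has a history leading to $(t,B)$. Any damaging extension of this run, cut at its events in $\Sigma_A$, gives a $W$-witness for $(t,B,x)$. This proves necessity in the strong case, and in the weak case by taking the empty run.

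Conversely, let $W$ be a covert set containing the initial position. Let $A_W$ permit exactly the reports whose steps stay in $W$, and define it arbitrarily in situations that cannot arise. By $(*)$ it is covert. Moreover, a $W$-witness for $(t,B,x)$ gives a damaging extension of every run that ends in $x$ and whose history leads to $(t,B)$. This proves sufficiency in both cases.\done

\begin{lemma}\label{det}
If $V$ admits an ABSRA of either type, then it admits a supremal one, whose runs include those of every ABSRA of that type. It also admits a deterministic one. Both can be chosen finite-state if $V$ is finite-state.
\end{lemma}
Proof: Covert sets are closed under unions, and so are strong sets. Let $W$ be the largest covert set in the weak case, and the largest strong set in the strong case. By the proof of Lemma~\ref{char}, $A_W$ is supremal.

For each triple $(t,B,x)$ that has a $W$-witness, fix a shortest one, and call its length the \emph{distance} of $x$. The deterministic attack stores its position $(t,B)$ and a list of distinct states of $R(t,B)$. Initially the list is $x_0$ in the weak case, and all of $R(\epsilon,\{x_0\})$ in the strong case.

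When $\sigma$ is observed, an entry \emph{survives} if the first step of its witness has event $\sigma$. The attack uses the report in that step for the first surviving entry. If none survives, it uses any report that stays in $W$. Surviving entries are replaced by the next states of their witnesses, and the others are deleted. In the strong case, repetitions are then removed, keeping first occurrences, and the missing states of the new set $R(t,B)$ are appended. The attack stays in $W$, so it is covert.

In the weak case, following the single entry gives a damaging run. In the strong case, take any run. Its end state is an entry. While this entry has positive distance, extend the run by plant events that realize the first step of its current witness. The entry survives each extension. Either its index in the list decreases, or the index is unchanged and all earlier entries survive. In the latter case the first entry determines the report, so its distance decreases. Thus the pair (index, distance of the first entry) decreases lexicographically. Eventually our entry has distance $0$, and the run extends to a damaging one.

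Finally, call $t$ and $t'$ equivalent if $V(tv)=V(t'v)$ and $Y_V(tv)=Y_V(t'v)$ for all $v$. This is a right congruence, and it has finite index if $V$ is finite-state. Membership of $(t,B)$ in $W$, and the witnesses there, depend only on the values of $V$ and $Y_V$ on extensions of $t$. So all choices can be made to depend only on the class of $t$, and both attacks need store only this class in place of $t$.\done

In the example, let $V_*$ enable $\mathit{fill}$ just after $\mathit{lo}$, and no controllable event otherwise. It is admissible. Damage requires a position $(t\,\mathit{lo},\{2\})$. There $\mathit{spill}$ is possible, but neither $t\,\mathit{lo}\,\mathit{spill}$ nor $t\,\mathit{lo}\,\mathit{flush}$ is plausible. So this position lies in no covert set, and $V_*$ is robust for both types.

\section{Synthesis of an ABSRA-robust supervisor}

A step never shortens the delivered string. The conditions of Lemma~\ref{char} can therefore be tested by an automaton that walks down the \emph{tree of $V$}, by which we mean the map $t\mapsto(V(t),Y_V(t))$.

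We recall the automata that we need. A \emph{tree} is any map $f:\Sigma_o^*\to\Gamma\times2^X$. An \emph{alternating parity automaton} has a finite state set $Q$, an initial state, and an integer priority for each state. For each state $q$ and label $c$ it has a positive Boolean formula $\delta(q,c)$ in atoms $(e,q')\in(\Sigma_o\cup\{\epsilon\})\times Q$.

Acceptance is a game that starts at node $\epsilon$ in the initial state. At node $t$ in state $q$, the \emph{prover} resolves the disjunctions of $\delta(q,f(t))$ and the \emph{refuter} its conjunctions. An atom $(e,q')$ continues the play at node $te$ in state $q'$. The prover wins if the play reaches $\mathit{true}$, or if it is infinite and the largest priority seen infinitely often is even. The tree is accepted if the prover has a winning strategy. We use the following standard results \cite{MS87,MS95,Var98}; atoms with $e=\epsilon$ are covered by \cite{Var98}.

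\begin{fact}\label{fact}
(a) Dualizing all formulas and adding $1$ to all priorities complements the set of accepted trees. (b) For a bounded number of priorities, emptiness is decidable in time $|\delta|^{O(1)}2^{(|Q||\Sigma_o|)^{O(1)}}$, where $|\delta|$ is the size of the transition table. If some tree is accepted, a finite Moore machine computing an accepted tree can be constructed within the same bound.
\end{fact}

Below, the current label is $(\gamma,Y)$ and is omitted from $\delta$. We write $[\varphi]$ for the truth value of $\varphi$. The first automaton $\mathcal A_1$ tests admissibility. It starts in $\mathsf{init}$ and has
\begin{align*}
\delta(\mathsf{init})&=[Y=\{x_0\}]\wedge(\epsilon,\mathsf{all}),\qquad
\delta(\mathsf{in}_x)=[x\in Y],\qquad \delta(\mathsf{out}_x)=[x\notin Y],\\
\delta(\mathsf{all})&=[R^o_\gamma(Y)\cap X_b=\varnothing]\wedge\bigwedge_{x\in R^o_\gamma(Y)}(\epsilon,\mathsf{go}_x)\\
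&\quad\wedge\bigwedge_{\sigma\in\Sigma_o}\Big((\sigma,\mathsf{all})\wedge\bigwedge_{x\in N^o_\gamma(Y,\sigma)}(\sigma,\mathsf{in}_x)\wedge\bigwedge_{x\notin N^o_\gamma(Y,\sigma)}(\sigma,\mathsf{out}_x)\Big),\\
\delta(\mathsf{go}_x)&=[R^o_\gamma(\{x\})\cap X_d\ne\varnothing]\vee\bigvee_{\sigma\in\Sigma_o}\ \bigvee_{x'\in N^o_\gamma(\{x\},\sigma)}(\sigma,\mathsf{go}_{x'}).
\end{align*}
The states $\mathsf{go}_x$ have priority $1$, and all others have priority $2$.

The second automaton $\mathcal A_2$ searches for an attack. Its main states are $\langle B\rangle$, of priority $2$, and $\langle B,x\rangle$, of priority $1$, where $B\subseteq X$ and $x\in X$. The formula $\mathrm{send}(\sigma,q)$ lets the prover choose $u\in\Delta(\sigma)$ and move from the current node $t$ to $tu$ in state $q$. It is implemented by auxiliary states of priority $1$, which store $q$ and simulate the automaton for $\Delta(\sigma)$ letter by letter. We put
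\begin{align}
\delta(\langle B\rangle)&=[Y\ne\varnothing]\wedge\bigwedge_{\substack{\sigma\in\Sigma_A\\N^A_\gamma(B,\sigma)\ne\varnothing}}\mathrm{send}\big(\sigma,\langle N^A_\gamma(B,\sigma)\rangle\big)\wedge\bigwedge_{x\in R^A_\gamma(B)}(\epsilon,\langle B,x\rangle),\label{e1}\\
\delta(\langle B,x\rangle)&=(\epsilon,\langle B\rangle)\wedge\Big([R^A_\gamma(\{x\})\cap X_b\ne\varnothing]\nonumber\\
&\hspace{28mm}\vee\bigvee_{\sigma\in\Sigma_A}\ \bigvee_{x'\in N^A_\gamma(\{x\},\sigma)}\mathrm{send}\big(\sigma,\langle N^A_\gamma(B,\sigma),x'\rangle\big)\Big).\label{e2}
\end{align}
For the strong type the initial state is $\langle\{x_0\}\rangle$. For the weak type it is $\langle\{x_0\},x_0\rangle$, and the last of the three conjuncts in \eqref{e1} is omitted.

\medskip\noindent\textbf{Procedure 1: (Complete Robust Supervisor Synthesis)}
\begin{enumerate}
\item Input: $G$, $\Sigma_c$, $\Sigma_o\subseteq\Sigma_A$, $\Delta$ and the type of attack.
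\item Construct the reachable parts of $\mathcal A_1$ and $\mathcal A_2$.
\item Form an automaton $\mathcal A$ whose initial state starts both $\mathcal A_1$ and the dual of $\mathcal A_2$, conjunctively.
\item If $\mathcal A$ accepts no tree, report that no robust supervisor exists.
\item Output: otherwise, the $\Gamma$-component of a Moore machine that computes an accepted tree.
\end{enumerate}

\begin{lemma}\label{adm}
$\mathcal A_1$ accepts exactly the trees of admissible supervisors.
\end{lemma}
Proof: Let $V$ be the first component of a tree. The refuter can bring the state $\mathsf{all}$ to every node. The tests in $\mathsf{init}$, $\mathsf{in}_x$ and $\mathsf{out}_x$ all hold exactly when the second component is $Y_V$. In that case the test on $X_b$ holds everywhere exactly when the closed loop avoids $X_b$. Since $\mathsf{go}_x$ has odd priority, the prover wins from it at node $t$ exactly when some finite continuation, enabled by $V$ after observation $t$, leads from $x$ to $X_d$. This is demanded for all $x\in R^o_{V(t)}(Y_V(t))$, which is the remaining condition for admissibility.\done

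\begin{lemma}\label{att}
$\mathcal A_2$ accepts the tree of a supervisor $V$ if and only if $V$ admits an ABSRA of the chosen type.
\end{lemma}
Proof: Let $W$ be as in Lemma~\ref{char}. In a state $\langle B\rangle$ the prover answers each event by a step into $W$. In a state $\langle B,x\rangle$ the prover follows a shortest $W$-witness. The play never reaches $\mathit{false}$. Witness lengths decrease, so every stretch without a state $\langle B\rangle$ is finite. Hence the prover wins.

Conversely, let $W$ be the set of positions $(t,B)$ such that the prover wins from $\langle B\rangle$ at node $t$. A winning strategy cannot remain in auxiliary states forever. So the first two conjuncts of \eqref{e1} show that $W$ is covert.

Suppose that the prover wins from $\langle B,x\rangle$ at $t$, where $x\in R(t,B)$. Play a winning strategy against the refuter who always chooses the second conjunct of \eqref{e2}. Only priority $1$ occurs, so the play is finite and ends with a true test on $X_b$. At each main state the refuter could have chosen the first conjunct, so all positions visited lie in $W$. The play is thus a $W$-witness for $(t,B,x)$.

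Now assume that the tree is accepted. In the weak case, the last paragraph applies to $(\epsilon,\{x_0\},x_0)$. In the strong case, the initial position lies in $W$, and the last conjunct of \eqref{e1} shows that $W$ is strong. In both cases Lemma~\ref{char} gives an ABSRA.\done

\begin{theorem}\label{upper}
Let $\Sigma_o\subseteq\Sigma_A$. For either type of attack, Procedure 1 returns a finite-state robust supervisor if any robust supervisor exists, and otherwise reports that there is none. Its running time and output size are doubly exponential in the input size, and singly exponential if $\Sigma_A=\Sigma$. The answer is unchanged if attacks must be deterministic, if supervisors and attacks must both be finite-state, or if both restrictions are made.
\end{theorem}
Proof: By Lemmas~\ref{adm} and~\ref{att} and Fact~\ref{fact}(a), $\mathcal A$ accepts exactly the trees of robust supervisors. It has three priorities and at most $2^{|\Sigma|+|X|}$ labels. Its number of states is $2^{|X|}$ times a polynomial in the input size. If $\Sigma_A=\Sigma$, then $R^A_\gamma(B)=B$ and only singletons $B$ are reachable, so the number of states is polynomial. Fact~\ref{fact}(b) gives the finite-state supervisor and the bounds. The last assertion follows from this and Lemma~\ref{det}.\done

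Running Procedure 1 once for each subset of $\Sigma_o$ solves Problem~\ref{p2} within the same bounds. The procedure also accommodates three features of the models in \cite{LZS19,TLS23}.

\begin{corollary}
For $\Sigma_o\subseteq\Sigma_A$, Problem~\ref{p1} remains in 2EXPTIME under any combination of the following changes.
\begin{enumerate}
\item[(a)] We require $K_1\subseteq L(V/G)\subseteq K_2$, where $K_1,K_2\subseteq L(G)$ are generated by given deterministic automata.
\item[(b)] A string counts as plausible whenever each of its events is enabled by $V$ after the preceding ones.
\item[(c)] The attacker also controls a set $\Sigma_v\subseteq\Sigma_c$. Initially and with each report it selects $\alpha\subseteq\Sigma_v$, which is recorded in the run and its history. Until the next selection the plant obeys $(V(t)\setminus\Sigma_v)\cup\alpha$, where $t$ is the delivered string.
\end{enumerate}
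\end{corollary}
Proof: (a) Treat the prefix-closed language $K_2$ as a requirement. For $K_1$, conjoin an automaton on the states $s$ of its generator, all of priority $2$. Its formula $\delta(s)$ is the conjunction of $[\sigma\in\gamma]\wedge(P_o(\sigma),s')$ over the transitions $s\tr{\sigma}s'$.

(b) Add to each label a bit for plausibility. It is true at the root, and its value at a child is determined by the parent's label, so $\mathcal A_1$ checks it as it checks $Y$. Use this bit in place of $[Y\ne\varnothing]$ in \eqref{e1}.

(c) Add $\alpha$ to the positions and to the main states of $\mathcal A_2$, and evaluate $R^A$ and $N^A$ with the modified command. The prover selects $\alpha$ initially and in each $\mathrm{send}$. The command in force is still determined by the position, so the proofs of Lemmas~\ref{char} and~\ref{att} apply. The number of states grows by a factor $O(2^{|\Sigma_v|})$.\done

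In the example, Procedure 1 succeeds because $V_*$ is robust. The procedure of \cite{Su16} starts from $\hat V$ and deletes every string that the supremal ABSRA delivers on a damaging run. An attack may be truthful for any fixed number of cycles and then start to lie, so every string ending in $\mathit{lo}\,\mathit{fill}$ is deleted. State $4$ becomes unreachable and the result is empty. The right repair is to disable $\mathit{flush}$, which the attacker needs only as a cover.

\section{Optimality of the synthesis procedure}

The plants of this section and the next share a frame. It has uncontrollable events $c_0,c_1,w$, controllable events $g_0,g_1$ and, for $j=0,1$, the transitions
\begin{gather*}
x_0\tr{c_j}s_j,\qquad s_j\tr{g_j}p,\qquad s_j\tr{g_{1-j}}q,\\
p_j\tr{g_j}p,\qquad p_j\tr{g_{1-j}}\mathit{sink},\qquad \mathit{alarm}\tr{w}\mathit{sink}.
\end{gather*}
The states $p,p_0,p_1$ belong to a \emph{nominal part}, and $q,\mathit{alarm},\mathit{bad}$ to a \emph{test part}. No transition joins the two parts, and no further transition leaves $x_0$, $s_j$, $p_j$, $\mathit{alarm}$, $\mathit{bad}$ or $\mathit{sink}$. We set $X_d=\{p\}$ and $X_b=\{\mathit{bad}\}$. Unobservable events occur only in the test part. The event $w$ is protected and occurs nowhere else, and $\Delta(c_j)\supseteq\{\epsilon,c_0,c_1\}$.

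Let $V$ be admissible, and let $T$ be the set of strings of $L(V/G)$ that lead to $p$. The closed loop avoids $\mathit{sink}$ and the test part, because $p$ cannot be reached from them. This has three consequences.
\begin{enumerate}
\item[(P1)] The plausible strings are those of $L(V/G)$. After one that leads to $s_j$ or $p_j$, the supervisor enables $g_j$ and disables $g_{1-j}$.
\item[(P2)] No run of a covert attack reaches $\mathit{alarm}$, since $w$ could then be delivered.
\item[(P3)] If an attack reports the first event $c_j$ as $c_{1-j}$ and the second truthfully, then the plant enters $q$ and the delivered string lies in $T$.
\end{enumerate}

We reduce from the following \emph{factor game}. Let $\Sigma_1,\Sigma_2$ be disjoint alphabets. A \emph{round} is a word $br$, in which a \emph{challenger} picks $b\in\Sigma_1$ and then a \emph{responder} picks $r\in\Sigma_2$. We are given complete deterministic automata $D_1,\dots,D_k$ whose letters are rounds. Let $F$ be the intersection of their accepted languages. The responder wins an infinite play if no block of consecutive rounds belongs to $F$.

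\begin{lemma}\label{game}
Over suitable fixed alphabets, deciding whether the responder has a winning strategy is 2EXPTIME-hard. For $k=1$ it is EXPTIME-hard.
\end{lemma}
Proof: Alternating polynomial space equals EXPTIME, and alternating exponential space equals 2EXPTIME \cite{CKS81}. Fix a one-tape alternating machine $M$ with the appropriate space bound for a complete language, such that all computations halt. We may assume that each step is determined by a universally chosen bit $b$ followed by an existentially chosen bit $e$, and that halting configurations repeat forever. Then $M$ accepts exactly when the existential player can avoid the rejecting state.

Let $\Theta$ be the set of cell contents, each a tape symbol possibly paired with a state. The next content of a cell is a function $f_{b,e}$ of the cell and its two neighbours. Given an input, choose pairwise coprime $m_1,\dots,m_k$ whose product $m$ exceeds the space bound. For polynomial space take $k=1$. For exponential space take the first $k$ primes, with $2^k$ just above the bound. In both cases $k$ and all $m_i$ are polynomial in the input length.

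Let $\Sigma_1=\{0,1,\rho\}$ and $\Sigma_2=\Theta\cup\{\#_0,\#_1\}$. The letters $\#_e$ are \emph{separators}, which $f_{b,e}$ reads as blanks. In the intended play, rounds are numbered from $0$ at the latest $\rho$. The responder writes separators at the multiples of $m$, and successive configurations of $m-1$ cells between them. A round $b\#_e$ between two configurations supplies the bits for that step.

A \emph{segment} is a word $b_0r_0\cdots b_\ell r_\ell$ with $b_1,\dots,b_\ell\ne\rho$. Let $F_0$ consist of:
\begin{enumerate}
\item[(F1)] segments in which $r_\ell$ contains the rejecting state;
\item[(F2)] segments with $b_0=\rho$, $\ell\ge1$ and $r_1,\dots,r_\ell\in\Theta$, in which $r_\ell$ is not the $\ell$th cell of the blank-padded initial configuration;
\item[(F3)] words made of $j$ rounds without $\rho$, $1\le j\le k$, followed by a segment with $b_0=\rho$, $r_\ell\notin\Theta$ and $m_j\nmid\ell$.
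\end{enumerate}
Let $F_1$ consist of:
\begin{enumerate}
\item[(F4)] segments with $b_0=\rho$, $\ell\ge1$ and $r_{\ell-1}\in\Theta$;
\item[(F5)] segments with $r_1,r_\ell\in\Theta$ and exactly one separator $r_i=\#_e$ among $r_2,\dots,r_{\ell-1}$, in which $r_\ell\ne f_{b_i,e}(r_0,r_1,r_2)$.
\end{enumerate}
Each of these five languages has a deterministic automaton of polynomial size. For (F3), it counts $j$ and then counts modulo $m_j$. Let $D_i$ accept $F_0$ together with those segments of $F_1$ for which $m_i\mid\ell-1$. Then $D_i$ can be built in polynomial time, and $F$ consists of $F_0$ and the segments of $F_1$ for which $m\mid\ell-1$.

Suppose that $M$ accepts. The responder plays $\#_0$ until the first $\rho$. After each $\rho$ it starts the intended play afresh, choosing the bits $e$ so as to avoid rejection. This avoids (F1)--(F3), and it avoids (F4) with $m\mid\ell-1$. In a segment as in (F5) with $m\mid\ell-1$, the single separator forces $\ell-1=m$, so $r_\ell$ has the correct value. Hence the responder wins.

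Conversely, take a winning strategy. Let the challenger play $0^k\rho$ and then only bits. By (F3) and (F4), separators occur exactly at the multiples of $m$. By (F2) the first configuration is correct, and by (F5) so is each later one. By (F1) none is rejecting, whatever bits the challenger chooses. Hence $M$ accepts.\done

Given a factor game, we complete the frame as follows. The events of $\Sigma_1$ are uncontrollable and those of $\Sigma_2$ controllable. If $k>1$ there is one unobservable, uncontrollable event $\tau$. We take $\Sigma_A=\Sigma_o$ and protect all observable events except $c_0,c_1$. The nominal part has
\[
p\tr{b}p'\tr{r}p,\qquad p\tr{c_j}p_j\qquad(b\in\Sigma_1,\ r\in\Sigma_2,\ j=0,1).
\]
We may assume that the initial state $d_i$ of $D_i$ is never re-entered. Write $d\cdot br$ for the successor of a state $d$ of $D_i$. The test part has
\begin{gather*}
q\tr{b}q'\tr{r}q,\qquad q\tr{c_0}(1,d_1),\qquad (i,d_i)\tr{\tau}(i+1,d_{i+1})\quad(i<k),\\
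(i,d)\tr{b}(i,d,b)\tr{r}(i,d\cdot br),\qquad
(i,d)\tr{c_0}\begin{cases}\mathit{yes}&\text{if $d$ is accepting,}\\ \mathit{no}&\text{otherwise,}\end{cases}\\
\mathit{yes}\tr{g_0}q,\qquad \mathit{no}\tr{g_0}q,\qquad \mathit{yes}\tr{g_1}\mathit{bad},\qquad \mathit{no}\tr{g_1}\mathit{alarm}.
\end{gather*}
Thus the plant tests a block of rounds with one secretly chosen $D_i$. The attacker can risk $g_1$ only if all of them accept.

For an admissible $V$ and $t\in T$, let $V_t$ be the strategy that answers $b$, after the rounds $v$, by the first letter of $V(tvb)\cap\Sigma_2$ in a fixed order. Along its own plays this set is nonempty, since otherwise the closed loop would block at $p'$.

\begin{lemma}\label{red}
(a) If the responder has a winning strategy, some admissible supervisor admits no weak ABSRA. (b) If an admissible $V$ admits no strong ABSRA, then $V_t$ is winning for some $t\in T$.
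\end{lemma}
Proof: (a) Among the controllable events, let $V$ enable only $g_j$ after $c_j$, only the winning strategy's answer after $b\in\Sigma_1$, and none otherwise. The strategy is restarted after each $g_j$. Then $V$ is admissible, and no plausible string has a factor in $F$.

Suppose that a covert attack has a damaging run. Its executed string ends in $c_0\tau^{i-1}vc_0g_1$, where $v$ is a sequence of rounds. For each $i'\le k$, replace $\tau^{i-1}$ by $\tau^{i'-1}$. The history and all commands are unchanged, so the result is again a run. By (P2), $D_{i'}$ accepts $v$. Hence $v\in F$. But the events of $v$ are protected, so $v$ is a factor of the delivered string. This contradicts covertness.

(b) Suppose that no $V_t$ is winning. Consider the attack that starts as in (P3) and erases each $c_0$ executed at $q$. It reports the $c_0$ that closes a test as $c_1$ if the tested block lies in $F$, and as $c_0$ otherwise. These decisions depend only on its history.

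By induction and (P1), the delivered string lies in $T$ whenever the plant is in $q$, $(i,d)$ or $\mathit{bad}$. It lies in $T\Sigma_1$ at $q'$ and $(i,d,b)$, in $T\{c_0,c_1\}$ at $\mathit{yes}$, and in $Tc_0$ at $\mathit{no}$. In particular $g_1$ is disabled at $\mathit{no}$. All these strings are plausible, so the attack is covert.

Every run extends to one that ends in $\mathit{bad}$ or $q$. Suppose that it ends in $q$ and delivers $t$. Some play of $V_t$ begins with $v'v$, where $v\in F$. The plant can then execute $v'c_0vc_0g_1$ and reach $\mathit{bad}$. So the attack is a strong ABSRA, a contradiction.\done

\begin{theorem}\label{lower}
For either type of attack, the existence of a robust supervisor is 2EXPTIME-complete for $\Sigma_o\subseteq\Sigma_A$, and EXPTIME-complete for $\Sigma_A=\Sigma$. Both lower bounds hold over a fixed alphabet with $\Sigma_c\subseteq\Sigma_o=\Sigma_A$ and two unprotected events, whose sets of reports may be all of $\Delta_n$ for any fixed $n\ge1$. Moreover, for every $s$ there is a plant with $s^{O(1)}$ states and $\Sigma_A=\Sigma_o$ that has a robust supervisor, but none with fewer than $2^{2^s}$ states.
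\end{theorem}
Proof: Every strong ABSRA is weak. So by Lemma~\ref{red}, for either type, a robust supervisor exists exactly when the responder has a winning strategy. The plant has polynomial size, and $\Sigma_o=\Sigma$ when $k=1$. The proof used only $\Delta(c_j)\supseteq\{\epsilon,c_0,c_1\}$. Lemma~\ref{game} and Theorem~\ref{upper} now give completeness.

For the last claim, apply the construction to a machine that, on an input of length $s$, fills $2^s$ cells with universally chosen bits and accepts. A robust supervisor exists. If $V$ is one, then some $V_t$ is winning, and so writes correct configurations after $0^k\rho$. The challenger can lead the play to the start of any of $2^{2^s}$ different accepting configurations. From there $V_t$ spells out that configuration in answer to a sequence of $0$s. These answers depend only on the current state of $V$, so the corresponding states are distinct.\done

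The same hardness holds for Problem~\ref{p2}, because its optimum is zero exactly when Problem~\ref{p1} has a solution. Since $\mathrm{P}\ne\mathrm{EXPTIME}$, the polynomial dependence on the plant size mentioned in \cite{Su16} is impossible for any complete method, even under full observation.

\section{Undecidability when an event is hidden from the attacker}

It remains to ask whether the hypothesis $\Sigma_o\subseteq\Sigma_A$ is needed. We reduce from a standard problem of regular model checking \cite{BJNT00}. An instance consists of disjoint regular sets $I,U\subseteq\{0,1\}^*$ and an irreflexive relation $\mathcal R$ between binary words of equal length. The relation is given by a finite automaton that reads pairs of bits. An \emph{invariant} is a set $K$ such that $I\subseteq K$, $K\cap U=\varnothing$, and $y\in K$ and $(y,y')\in\mathcal R$ imply $y'\in K$.

\begin{lemma}\label{inv}
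No terminating algorithm accepts all instances that have a regular invariant and rejects all instances that have no invariant.
\end{lemma}
Proof: Take a deterministic Turing machine started on a blank one-way tape in a non-halting state. Encode cell contents by bit blocks of equal length, and a configuration by any finite initial part of the tape that contains the head. Let $I$ encode the initial configuration at all lengths, and let $U$ encode the rejecting configurations. Let $\mathcal R$ relate distinct words of equal length when the second follows from the first in one step. These sets are effectively regular.

If the machine rejects, there is no invariant. If it accepts, the words reachable from $I$ form an invariant. This set is regular: apart from finitely many short words, it consists of finitely many words, each followed by any number of blank blocks. The lemma follows because the accepting and the rejecting machines are recursively inseparable \cite{Rog67}.\done

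We complete the frame over $\Sigma=\{a,h,c_0,c_1,g_0,g_1,w\}$, with $\Sigma_c=\{g_0,g_1\}$, $\Sigma_o=\Sigma$ and $\Sigma_A=\Sigma\setminus\{h\}$. Let $\Delta(c_j)=\{\epsilon,c_0,c_1\}$ and $\Delta(g_1)=\{\epsilon,g_1\}$, and protect the other events. Let $\enc$ be the morphism with $\enc(0)=a$ and $\enc(1)=ha$.

In the nominal part, the plant can execute from $p$ any string $\enc(z)c_j$ with $z\in\{0,1\}^*$, without revisiting $p$. This string leads to
\[
\begin{cases}
p_0&\text{if $j=0$ or $z\in U$,}\\
p_1&\text{if $j=1$ and $z\in I$,}\\
p_*&\text{otherwise.}
\end{cases}
\]
The only transition from the new state $p_*$ is $p_*\tr{g_0}p$. Finitely many states suffice because $I$ and $U$ are regular. Let $L_0$ be the set of plant strings that avoid $\mathit{sink}$ and the test part. At each of $s_j$, $p_j$ and $p_*$ exactly one event stays in $L_0$, and all other transitions in $L_0$ are uncontrollable. So $V$ is admissible if and only if $L(V/G)=L_0$. The supervisor is still free to enable $g_1$ at $p_*$, where that event cannot occur.

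In the test part, the plant can execute from $q$ any \emph{probe}
\[
\pi(y,y',z)=\Big(\prod_{i=1}^m c_0\,c_{y_i}\,c_{y'_i}\,\enc(z_i)\Big)\,c_1,\qquad m\ge0,\quad y,y'\in\{0,1\}^m,\quad z\in\{y,y'\}.
\]
If $z=y$, the probe leads to $\mathit{yes}$ when $(y,y')\in\mathcal R$, and to $\mathit{no}_0$ otherwise. If $z\ne y$, it leads to $\mathit{no}_1$. A deterministic finite automaton generates exactly the prefixes of probes, without revisiting $q$. It simulates the automaton for $\mathcal R$ and records which of $z=y$ and $z=y'$ still hold. The remaining transitions are, for $j=0,1$,
\[
\mathit{yes}\tr{g_1}\mathit{bad},\quad \mathit{no}_j\tr{g_1}\mathit{alarm},\quad
\mathit{yes}\tr{g_0}q_0,\quad \mathit{no}_j\tr{g_0}q_j,\quad q_j\tr{c_j}q.
\]
During a probe the attacker learns $y$ and $y'$. It learns which of them the supervisor received only after $g_0$.

\begin{lemma}\label{und}
(a) If there is no invariant, every admissible $V$ admits a deterministic strong ABSRA, which is finite-state if $V$ is. (b) If there is a regular invariant, some finite-state admissible supervisor admits no weak ABSRA.
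\end{lemma}
Proof: (a) For $t\in T$ put $K_t=\{z\mid g_1\in V(t\,\enc(z)c_1)\}$. By (P1), $I\subseteq K_t$ and $K_t\cap U=\varnothing$. Since $K_t$ is not an invariant, there is a pair $(y,y')\in\mathcal R$ with $y\in K_t$ and $y'\notin K_t$. Call such a pair a \emph{violation at $t$}.

The attack starts as in (P3). It then erases every $c_0$, $c_1$ and $g_1$, except the last event of each probe. It reports that event as $c_1$ if $(y,y')$ is a violation at $t$, and as $c_0$ otherwise, where $t$ is the string delivered before the probe. We show by induction that, whenever the plant is in $q$, the delivered string $t$ lies in $T$ and is determined by the history. In particular the attack is well defined.

The claim holds at the first visit to $q$ by (P3). After a probe the delivered string is $t\,\enc(z)c_j\in L_0$, and by admissibility at least one of $g_0,g_1$ is enabled.
\begin{itemize}
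\item If $g_1$ is enabled, then $j=1$ by (P1), and $z\in K_t$. So $(y,y')$ is a violation, $z=y$, and the plant is in $\mathit{yes}$. The event $g_1$ leads to $\mathit{bad}$ and is erased.
\item If $g_0$ is enabled, then $t\,\enc(z)c_jg_0\in L(V/G)$, because $g_0$ is defined at $p_0$, $p_1$ and $p_*$. This string therefore lies in $T$. The next event is erased, returns the plant to $q$, and tells the attacker whether $z=y$.
\end{itemize}
This completes the induction, and shows that the attack is covert.

Every run extends to one that ends in $\mathit{bad}$ or $q$. From $q$, the plant can execute $\pi(y,y',y)g_1$ for a violation $(y,y')$, and so reach $\mathit{bad}$. Hence the attack is strong. If $V$ is finite-state, the attack needs only its place in the current cycle, the state of the automaton for $\mathcal R$, and the states of $V$ along the two possible delivered strings.

(b) Let $K$ be a regular invariant. On strings of $L_0$, let $V$ enable $g_j$ at $s_j$ and $p_j$, and $g_0$ at $p_*$. At $p_*$ it also enables $g_1$ if the word $z$ read since the last visit to $p$ lies in $K$. It enables no controllable event in any other case. Then $V$ is finite-state and admissible. For $t\in T$ and $u\in\{\epsilon,c_0,c_1\}$ we have
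\begin{equation}\label{e3}
g_1\in V(t\,\enc(z)u)\iff u=c_1\text{ and }z\in K.
\end{equation}

Suppose that a covert attack has a damaging run. Its executed string ends in $\pi(y,y',y)g_1$ with $(y,y')\in\mathcal R$. The words have length $m\ge1$, since $y\ne y'$. The preceding probe, if there is one, was followed by the protected event $g_0$. So the string delivered before the final $g_1$ has the form
\[
t\,u_0\,\enc(y_1)\,u_1\cdots\enc(y_m)\,u_m,
\]
where $t$ is empty or ends in $g_0$ or $g_1$, each $u_i\in\{c_0,c_1\}^*$, and $|u_m|\le1$. This string lies in $L_0$. In a nonempty string of $L_0$ the first event is some $c_j$, and every $c_j$ is either last or followed by $g_0$ or $g_1$. Hence $t$ is nonempty, $t\in T$, and $u_0=\dots=u_{m-1}=\epsilon$. By \eqref{e3}, $u_m=c_1$ and $y\in K$. Therefore $y'\in K$.

Now replace the last probe by $\pi(y,y',y')$. It consists of uncontrollable events, and differs from $\pi(y,y',y)$ only in occurrences of $h$. So the attack permits the same reports. We obtain a run that ends in $\mathit{no}_1$ and delivers $t\,\enc(y')c_1$. By \eqref{e3}, $g_1$ is enabled, and the plant can reach $\mathit{alarm}$. This contradicts (P2).\done

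\begin{theorem}\label{undec}
For either type of attack, the existence of a robust supervisor is undecidable. This holds even for plants with seven events, $\Sigma_o=\Sigma$, $n=1$ and one event outside $\Sigma_A$, in which all admissible supervisors have the same closed-loop language. It also holds if attacks must be deterministic, if supervisors and attacks must both be finite-state, or if both restrictions are made.
\end{theorem}
Proof: The plant is computable from $(I,U,\mathcal R)$. By Lemma~\ref{und}, in each variant a robust supervisor exists if there is a regular invariant, and none exists if there is no invariant. A decision procedure would contradict Lemma~\ref{inv}.\done

The theorem remains true if the attacker is also told of every change of command, as in \cite{LZS19}. The attack in part (a) can ignore this information. In part (b), the command equals $\Sigma_{uc}$ during both probes until the last report has been chosen, so the attack still permits the same reports.

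\section{Conclusions}

We have given a complete procedure for synthesizing ABSRA-robust supervisors, and with it a method for finding smallest protected alphabets. It allows protected events, needs no normality, and covers weak and strong attacks. Its complexity and the size of its supervisors are optimal up to the polynomial in the top exponent. Its one hypothesis is that the attacker sees every event that the supervisor sees, and without this hypothesis no algorithm exists.

Theorems~\ref{lower} and~\ref{undec} concern supervisors that check received strings against the closed loop. We have not proved them for the weaker check in part (b) of Corollary 1. It would also be useful to identify classes of plants for which the doubly exponential cost can be avoided.

\end{document}
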